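\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\def\R{\mathbb{R}}
\def\RN{\mathbb{R}^N}
\def\e{\varepsilon}
\def\uu{\underline{u}}
\newcommand{\di}{\mathop{}\!\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[A criterion for nonuniqueness]{A necessary and sufficient condition for
non-uniqueness in semilinear heat equations with singular stationary initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\ge0$ be a convex nondecreasing $C^1$ function, and let $u^*$ be a positive
radial singular stationary solution of
\[
\partial_tu-\Delta u=f(u)
\]
in $\RN$ or in a ball. We prove that the solution with initial data $u^*$ is
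nonunique if and only if a logarithmic integral, computed from the linearized
ordinary differential equation at $u^*$, converges. In that case there is a global
solution which is bounded for each $t>0$. Otherwise $u^*$ is the only nonnegative
solution, and no larger initial function admits a local solution. No growth
condition on $f$ is needed. If $N>2$ and $f$ has a growth rate, then uniqueness
holds above the Joseph--Lundgren exponent and fails below it, except possibly at
the Sobolev exponent. At each of these two exponents both alternatives occur.
In particular, uniqueness can hold although $-\Delta-f'(u^*)$ is unbounded from below.
\end{abstract}

\maketitle

\section{Introduction and main results}
We study the problem
\begin{equation}\label{P}
\left\{
\begin{aligned}
&\partial_tu-\Delta u=f(u),\quad&&x\in\Omega,\ t>0,\\
&u=0,&&x\in\partial\Omega,\ t>0,\\
&u(x,0)=u_0(x)\ge0,&&x\in\Omega,
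\end{aligned}
\right.
\end{equation}
where $N\ge2$ and $\Omega=B_R:=\{x\in\RN;\ |x|<R\}$, $0<R\le\infty$. For
$R=\infty$ this is the Cauchy problem. Hisa and Miyamoto \cite{HM} gave sufficient
conditions under which a singular stationary solution is the initial value of a
second solution of the Cauchy problem. Our purpose is to find a condition that is
both necessary and sufficient.

We first fix the notation. We write $r=|x|$ and identify radial functions with
functions of $r$. Let
\[
p_S:=\frac{N+2}{N-2}\quad(N>2),\qquad q_S:=\frac{N+2}{4},\qquad
q_{JL}:=\frac{N-2\sqrt{N-1}}{4}.
\]
Thus $q_S$ is conjugate to $p_S$, and for $N>10$ the number $q_{JL}$ is conjugate
to the Joseph--Lundgren exponent $p_{JL}$. Our only standing assumption on $f$ is
\begin{itemize}
\item[(H1)] $f\in C^1[0,\infty)$ is nonnegative, nondecreasing and convex.
\end{itemize}
In the applications we also use
\begin{itemize}
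\item[(H2)] $f$ is $C^2$ with $f''>0$ for large $u$, and
$\displaystyle q_f:=\lim_{u\to\infty}\frac{f'(u)^2}{f(u)f''(u)}$ exists and is finite.
\end{itemize}
Under (H2) it is well known (see \cite{FI,HM}) that $q_f\ge1$, that
$F(u):=\int_u^\infty\di s/f(s)$ is finite for large $u$, and that
\begin{equation}\label{qf}
f'(u)F(u)\to q_f,\qquad \frac{uf'(u)}{f(u)}\to p_f:=\frac{q_f}{q_f-1}\in(1,\infty]
\qquad\text{as }u\to\infty.
\end{equation}
For $N>2$ we put $Q(u):=uf(u)-(p_S+1)\int_0^uf(s)\di s$. We denote by $S(t)$ the
heat semigroup of $\Omega$, with the Dirichlet condition if $R<\infty$. It acts on
all nonnegative measurable functions through its kernel. Finally,
$\|u\|_{L^\gamma_{ul}}:=\sup_{z}\|u\|_{L^\gamma(\Omega\cap(z+B_1))}$.

For $R=\infty$ the following notion of solution is that of \cite{HM}.

\begin{definition}\label{D1}
A nonnegative measurable function $u$ is a solution of problem~\eqref{P} in
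$\Omega\times[0,T)$ if
\[
\infty>u(t)=S(t)u_0+\int_0^tS(t-s)f(u(s))\di s\quad\text{a.e.\ in }\Omega\times(0,T).
\]
It is a supersolution if this holds with $\ge$ in place of $=$.
\end{definition}

\begin{definition}\label{D2}
A singular solution is a positive function $u^*\in C^2(0,R)$ such that
\[
u^{*\prime\prime}+\frac{N-1}{r}u^{*\prime}+f(u^*)=0,\qquad
\lim_{r\to0}u^*(r)=\infty,\qquad\lim_{r\to0}r^{N-1}u^{*\prime}(r)=0,
\]
and $\lim_{r\to R}u^*(r)=0$ if $R<\infty$.
\end{definition}

The condition on $u^{*\prime}$ excludes a Dirac mass at the origin. It is necessary
for $u^*$ to be a stationary solution in the sense of Definition~\ref{D1}, and by
Lemma~\ref{Lstat} it is sufficient. If $N>2$ and (H2) holds with $q_f<q_S$, then a
singular solution exists for exactly one $R\in(0,\infty]$: one continues the unique
local singular solution of \cite{MN} as long as it is positive.

Given a singular solution $u^*$, set
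\[
V(r):=f'(u^*(r)),\qquad g(r):=-\frac{u^{*\prime}(r)}{r}>0.
\]
Fix any $0<r_0<\min\{1,R\}$. For $\lambda\ge1$ let $\phi_\lambda$ solve the linear problem
\begin{equation}\label{phi}
\phi''+\frac{N-1}{r}\phi'+V\phi=\lambda\phi\quad\text{on }(0,r_0],\qquad
\phi(r_0)=0,\quad\phi'(r_0)=-1.
\end{equation}
Let $\rho(\lambda)$ be the largest critical point of $Z_\lambda:=\phi_\lambda/g$ in
$(0,r_0)$, and let $\rho(\lambda):=0$ if there is none. Our condition is
\begin{equation}\label{O}
\int_1^\infty\log\frac{1}{\rho(\lambda)}\,\frac{\di\lambda}{\lambda^2}<\infty,
\end{equation}
where $\log(1/0)=\infty$. The main theorem reads as follows.

\begin{theorem}[Criterion]\label{T1}
Let $N\ge2$. Assume {\rm(H1)}, and let $u^*$ be a singular solution.
\begin{itemize}
\item[(i)] If \eqref{O} holds, then problem~\eqref{P} with $u_0=u^*$ has a
continuum of positive solutions in $\Omega\times[0,\infty)$. One of them is $u^*$.
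The minimal one, $\uu$, is classical for $t>0$ and is bounded on
$\Omega\times[\tau,\infty)$ for every $\tau>0$. Moreover,
\begin{equation}\label{conv}
\lim_{t\to0^+}\|\uu(t)-u^*\|_{L^\gamma_{ul}}=0
\end{equation}
whenever $1\le\gamma<\infty$ and $u^*\in L^\gamma(B_{r_0})$. Under {\rm(H2)} this
includes $1\le\gamma<N(p_f-1)/2$.
\item[(ii)] If \eqref{O} fails, then for every $T>0$ the only solution of
problem~\eqref{P} in $\Omega\times[0,T)$ with $u_0=u^*$ is $u^*$. Moreover, if
$u_0\ge u^*$ and $u_0\ne u^*$ on a set of positive measure, then there is no
solution for any $T>0$.
\end{itemize}
\end{theorem}

In particular, \eqref{O} does not depend on $r_0$. We refer to the full conclusions
of (i) and (ii) as \emph{nonuniqueness} and \emph{uniqueness}, respectively. For
nonlinearities with a growth rate the criterion gives the following classification.

\begin{theorem}[Classification by the growth rate]\label{T2}
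Let $N>2$. Assume {\rm(H1)} and {\rm(H2)}, and let $u^*$ be any singular solution.
\begin{itemize}
\item[(i)] If $q_f>q_{JL}$ and $q_f\ne q_S$, then nonuniqueness holds.
\item[(ii)] If $q_f<q_{JL}$, then uniqueness holds.
\item[(iii)] Let $q_f=q_{JL}$, and suppose that for some $a\in\R$ and $0<\alpha\le2$,
\begin{equation}\label{JL}
f'(u)F(u)=q_{JL}+\frac{a+o(1)}{|\log F(u)|^\alpha}\quad\text{as }u\to\infty.
\end{equation}
Put $a_*:=0$ if $\alpha<2$ and $a_*:=1/(4\sqrt{N-1})$ if $\alpha=2$. Then
nonuniqueness holds for $a>a_*$, and uniqueness holds for $a<a_*$.
\end{itemize}
\end{theorem}

The exception $q_f\neq q_S$ in (i) cannot be removed.

\begin{theorem}[Sobolev critical growth]\label{T3}
Let $N>2$.
\begin{itemize}
\item[(i)] Assume {\rm(H1)} and {\rm(H2)} with $q_f=q_S$, and let $u^*$ be a
singular solution. If $F(u^*(r))=O(r^2)$ as $r\to0$, or if $Q(u)\le0$ for large
$u$, then nonuniqueness holds.
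\item[(ii)] There exist $f$ satisfying
\begin{equation}\label{A}
f\in C^1[0,\infty)\cap C^2(0,\infty),\quad f(0)=f'(0)=0,\quad
f',f''>0\ \text{on }(0,\infty)
\end{equation}
and {\rm(H2)}, with $f(u)/u^{p_S}\to1$ as $u\to\infty$, and a singular solution
$u^*$ on $\RN$ for which uniqueness holds. For this $u^*$ the operator
$-\Delta-f'(u^*)$ is unbounded from below on $C_c^\infty(\RN\setminus\{0\})$.
\end{itemize}
\end{theorem}

We compare these results with earlier work on nonuniqueness. The closest is
\cite{HM}, where $\Omega=\RN$, $N>2$, and \eqref{A} and (H2) are assumed.
Theorem~1.4 of \cite{HM} gives a second solution, locally in time, if $Q\ge0$,
$q_{JL}<q_f<q_S$ and, in the case $q_f=1$,
\begin{equation}\label{A6}
f'(u)^2\le f(u)f''(u)\quad\text{for large }u.
\end{equation}
There $Q\ge0$ serves to ensure that $u^*$ exists on all of $\RN$. Theorem~1.5 of
\cite{HM} treats $q_S\le q_f<N/2$, assuming that $F(u^*)$ is asymptotic to
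$r^2/(2N-4q_f)$ in a $C^1$ sense. Theorems~\ref{T2}(i) and \ref{T3}(i) contain
both results, and the second solution is now global. Condition \eqref{A6} is
unnecessary. The assumption on the profile of $u^*$ is unnecessary for $q_f>q_S$,
while by Theorem~\ref{T3}(ii) it cannot simply be dropped for $q_f=q_S$.

Singular stationary solutions were used to prove nonuniqueness by Ni and Sacks
\cite{NS} for $f=u^{N/(N-2)}$; see also \cite{T,Na}. For supercritical powers and
for $e^u$ we refer to Galaktionov and V\'azquez \cite{GV} and to \cite{SW}. For
exponential nonlinearities in two dimensions see \cite{IRT,IKNW,FIRT}.

We turn to uniqueness. For $u^p$ with $p\ge p_{JL}$ and for $e^u$ with $N\ge10$,
results of the type of Theorem~\ref{T1}(ii) go back to \cite{GV,PV}. Solutions
lying above a singular stationary solution are also studied in \cite{Ma,HM2}. The
exponent $q_{JL}$ was identified as the threshold for the finiteness of the Morse
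index of $u^*$ by Miyamoto \cite{Mi}. Condition \eqref{JL} and the constant $a_*$
are due to Kumagai \cite{K}, who found them for the elliptic bifurcation problem.
What is new in Theorem~\ref{T2}(iii) is the parabolic conclusion. These results,
and the linear theory in \cite{BG,CM}, might suggest that nonuniqueness follows as
soon as the linearized operator is unbounded from below. Theorem~\ref{T3}(ii)
disproves this in every dimension $N>2$. We do not treat nonradial $u^*$ or
nonconvex $f$, but the competing solutions in Theorem~\ref{T1}(ii) are arbitrary.

Let us describe the method. We do not use self-similar solutions. Instead we deform
the argument of $u^*$ and look for supersolutions $u^*(\sqrt{r^2+2\zeta})$, with
$\zeta$ close to a small multiple of $Z_\lambda$. Roughly speaking, such a
perturbation grows at the rate $\lambda$ until its size is a power of
$\rho(\lambda)$. Condition \eqref{O} is then of Osgood type: it says that one can
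come down from $\lambda=\infty$ in finite time. For the converse we use
$\phi_\lambda$ as a test function, in the manner of Kaplan \cite{Ka}, to show that
no perturbation grows faster.

The paper is organized as follows. Section~2 contains examples. In Section~3 we
study $u^*$ and \eqref{phi}, and in Section~4 we construct supersolutions. The two
parts of Theorem~\ref{T1} are proved in Sections~5 and 6. Theorems~\ref{T2} and
\ref{T3} are proved in Sections~7 and 8. The letters $c$ and $C$ denote positive
constants that do not depend on $\lambda$.

\section{Examples}
Since $1/f'(u)=\int_u^\infty f''/(f')^2\di s$, the quantity $1/(f'F)$ is the mean
value of $ff''/(f')^2$, regarded as a function of $F$, over $(0,F(u))$. Hence
\eqref{JL} follows from the same expansion for $(f')^2/(ff'')$. Note also that
$|\log F|\sim\log f'$.

\subsection{Example 1}
Let $N>2$ and $f(u)=u^\beta e^{u^\gamma}$ with $\beta\ge p_S$ and $\gamma>0$. Then
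\[
\frac{ff''}{(f')^2}=1+\frac{\gamma(\gamma-1)u^\gamma-\beta}{(\beta+\gamma u^\gamma)^2},
\]
so $q_f=1$, and $u^*$ exists on $\RN$ by \cite[Proposition 1.2]{HM}. For $N\le9$
nonuniqueness holds for all $\gamma>0$, although \eqref{A6} fails for
$\gamma\le1$. For $N\ge11$ uniqueness holds. For $N=10$ we have \eqref{JL} with
$(\alpha,a)=(1,(1-\gamma)/\gamma)$ if $\gamma\ne1$ and $(\alpha,a)=(2,\beta)$ if
$\gamma=1$. Since $\beta>1/12$, nonuniqueness holds if and only if $\gamma\le1$.

\subsection{Example 2}
Let $N\ge11$ and $f(u)=u^{p_{JL}}(\log(L+u))^\beta$, where $\beta\in\R$ and $L$ is
so large that \eqref{A} and $Q\ge0$ hold. Again $u^*$ exists on $\RN$. We have
$(\alpha,a)=(1,-\beta/(p_{JL}-1))$ for $\beta\ne0$ and $(\alpha,a)=(2,0)$ for
$\beta=0$. Nonuniqueness holds if and only if $\beta<0$.

\subsection{Example 3}
Let $N>2$ and $f(u)=u^\beta+u^\gamma$ with $1\le\gamma\le\beta\le p_S$. Then
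$Q\le0$, and nonuniqueness holds for every singular solution, in a ball or in
$\RN$. This includes the solutions for $\beta=\gamma=p_S$ for which
$r^{(N-2)/2}u^*$ oscillates periodically in $\log r$.

\section{Singular solution and the linearized equation}
In Sections 3--6 we assume only $N\ge2$ and (H1), and $u^*$ is a singular
solution. Put
\[
b(r):=-\frac{rg'(r)}{g(r)},\qquad h(r):=\frac{b(r)}{r^2}.
\]

\begin{lemma}\label{Lg}
The functions $g>0$ and $V\ge0$ are nonincreasing, and $r^Ng$ is nondecreasing.
Thus $0\le b\le N$. Moreover,
\begin{equation}\label{geq}
f(u^*)=(N-b)g,\qquad g''+\frac{N+1}{r}g'+Vg=0,\qquad rb'=r^2V-b(N-b),
\end{equation}
we have $V\le(N+2)h$, and
\begin{equation}\label{hcomp}
\Big(\frac ry\Big)^{N+2}h(r)\le h(y)\le\frac{N+4}{2}h(r)\quad\text{for }0<r\le y<R.
\end{equation}
\end{lemma}

\begin{proof}
Integration of the equation gives
\begin{equation}\label{gint}
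g(r)=r^{-N}\int_0^rf(u^*(s))s^{N-1}\di s=\int_0^1f(u^*(rs))s^{N-1}\di s.
\end{equation}
Since $u^*$ is unbounded, this yields $g>0$ and the monotonicity statements. It
also yields $f(u^*)=Ng+rg'$, and \eqref{geq} follows by differentiation. As
$r^{N+1}g'=-br^Ng\to0$ for $r\to0$,
\[
b(r)r^Ng(r)=\int_0^rVg\,s^{N+1}\di s\ge\frac{V(r)g(r)r^{N+2}}{N+2},
\]
that is, $V\le(N+2)h$. The first inequality in \eqref{hcomp} follows from
$rb'\ge-Nb$. Since $b'\le rV$, we have
$b(y)\le b(r)+V(r)y^2/2\le\frac{N+4}{2}h(r)y^2$, which is the second one.
\end{proof}

\begin{lemma}\label{Lstat}
For $t>0$ and $x\ne0$ we have $u^*=S(t)u^*+\int_0^tS(t-s)f(u^*)\di s$.
\end{lemma}

\begin{proof}
Let $\ell:=\lim_{r\to R}u^*(r)$. By \eqref{gint} and Newton's formula for the
Green potential of a radial function, $u^*=\ell+\int_0^\infty S(s)f(u^*)\di s$.
Since $\ell=0$ when $R<\infty$, we always have $S(t)\ell=\ell$. Hence
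$S(t)u^*=\ell+\int_t^\infty S(s)f(u^*)\di s$.
\end{proof}

By \eqref{phi} and \eqref{geq}, the function $Z=Z_\lambda$ satisfies
\begin{equation}\label{Zeq}
\Delta Z+2h(r)(Z-rZ')=\lambda Z.
\end{equation}
On $(\rho(\lambda),r_0)$ we have $Z_\lambda>0$ and $Z_\lambda'<0$, and therefore
$\phi_\lambda>0$ and $\phi_\lambda'<0$.

\begin{lemma}\label{Lrho}
{\rm(i)} If $\lambda<\nu$, then $\rho(\nu)\le\rho(\lambda)$, and
$\phi_\lambda<\phi_\nu$ on $(\rho(\lambda),r_0)$.

{\rm(ii)} If $\rho=\rho(\lambda)>0$, then $\lambda\le2h(\rho)\le2N\rho^{-2}$.
\end{lemma}

\begin{proof}
(i) As long as $\phi_\lambda,\phi_\nu>0$ on $(r,r_0)$, we have
\[
r^{N-1}(\phi_\nu'\phi_\lambda-\phi_\nu\phi_\lambda')
=-(\nu-\lambda)\int_r^{r_0}\phi_\nu\phi_\lambda s^{N-1}\di s<0.
\]
The quotient $\phi_\nu/\phi_\lambda$ tends to $1$ at $r_0$. Hence it is decreasing
and larger than $1$ on all of $(\rho(\lambda),r_0)$, and
$Z_\nu=Z_\lambda\phi_\nu/\phi_\lambda$ has a negative derivative there.

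(ii) Use $Z(\rho)>0$, $Z'(\rho)=0$ and $Z''(\rho)\le0$ in \eqref{Zeq}.
\end{proof}

By (i), condition \eqref{O} is equivalent to
\begin{equation}\label{Osum}
\sum_{k\ge0}4^{-k}\log\frac1{\rho(4^k)}<\infty.
\end{equation}
The last estimate in the next lemma is a variant, for annuli, of the pointwise
bounds for stable radial solutions in \cite{CC,V}.

\begin{lemma}\label{Lest}
For $\lambda\ge4r_0^{-2}$ and $\rho(\lambda)<r<r_0$,
\begin{align}
\phi_\lambda(r)&\le r^{1-N}e^{\sqrt\lambda},\label{E1}\\
r^{N-1}g(r)\phi_\lambda(r)&\le C\lambda^{N/2}e^{\sqrt\lambda},\label{E2}\\
g(r)&\le C\lambda^{N/2}r^{-2q_{JL}}.\label{E3}
\end{align}
\end{lemma}

\begin{proof}
Let $\omega:=-\phi_\lambda'/\phi_\lambda$ and
$\kappa:=\omega-(N-1)/r-\sqrt\lambda$. Since
$\omega'=\omega^2-(N-1)\omega/r+V-\lambda$, we have $\kappa'\ge\kappa^2$ wherever
$\kappa\ge0$. As $\kappa$ does not blow up before $r_0$, it follows that
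$\kappa\le1/(r_0-r)$. This means that
$r^{N-1}e^{\sqrt\lambda r}\phi_\lambda/(r_0-r)$ is nondecreasing. Comparing with
its limit at $r_0<1$, we get \eqref{E1}.

Let $r_1:=\lambda^{-1/2}\le r_0/2$. By Lemma~\ref{Lg}, $g\le C\lambda^{N/2}$ on
$[r_1,r_0]$. This gives \eqref{E2} and \eqref{E3} for $r\ge r_1$. Suppose now that
$\rho(\lambda)<r<r_1$, and set
\[
\mu:=1-\frac{rZ_\lambda'}{Z_\lambda}=1+r\omega-b.
\]
Then $\mu\ge1$, and the bound for $\kappa$ gives $\mu(r_1)\le N+2$. By \eqref{Zeq},
\[
\frac{r\mu'}{\mu}=\mu+\frac{N-1-\lambda r^2}{\mu}-N+2b.
\]
Consequently
\[
r\big(\log(\mu r^{N-1}g\phi_\lambda)\big)'=\frac{N-1-\lambda r^2}{\mu}\ge0,
\]
and, since $\mu+(N-1)/\mu\ge2\sqrt{N-1}$,
\[
r\big(\log(\mu g^2)\big)'\ge2\sqrt{N-1}-N-\lambda r^2=-4q_{JL}-\lambda r^2.
\]
Integrating these inequalities from $r$ to $r_1$, we obtain \eqref{E2} and \eqref{E3}.
\end{proof}

\begin{proposition}\label{Psuff}
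Each of the following conditions implies \eqref{O}:
\begin{itemize}
\item[(a)] $\liminf_{r\to0}r^{2q}g(r)>0$ for some $q>q_{JL}$;
\item[(b)] $\liminf_{r\to0}r^{\beta}u^*(r)>0$ for some $\beta>\max\{0,2q_{JL}-2\}$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\lambda$ be large and $\rho(\lambda)<r<r_0$. In case (a), \eqref{E3} gives
$r^{-2(q-q_{JL})}\le C\lambda^{N/2}$. In case (b), take
$\max\{0,2q_{JL}-2\}<\beta'<\beta$. Integrating $-u^{*\prime}=rg$ and using
\eqref{E3}, we get $cr^{-\beta}\le u^*(r)\le C\lambda^{N/2}r^{-\beta'}$. In both
cases $\rho(\lambda)\ge c\lambda^{-C}$.
\end{proof}

\section{Transformations of the singular solution}
For a radial function $\zeta(r,t)\ge0$ we put
\begin{equation}\label{vdef}
y:=\sqrt{r^2+2\zeta(r,t)},\qquad v:=u^*(y).
\end{equation}
Where $\zeta$ is smooth and $0<y<R$, we have $v_t=-g(y)\zeta_t$,
$v_r=-g(y)(r+\zeta_r)$ and
\[
\Delta v=-g(y)(N+\Delta\zeta)+g(y)h(y)(r+\zeta_r)^2.
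\]
Since $f(v)=(N-y^2h(y))g(y)$, it follows that
\begin{equation}\label{key}
\begin{gathered}
v_t-\Delta v-f(v)=g(y)\big(\mathcal R[\zeta]-\zeta_t\big),\\
\mathcal R[\zeta]:=\Delta\zeta+h(y)(2\zeta-2r\zeta_r-\zeta_r^2).
\end{gathered}
\end{equation}
The linear part of $\mathcal R$ is the operator in \eqref{Zeq}. If
$\rho(\lambda)>0$, we define
\[
\hat Z_\lambda(r):=
\begin{cases}
Z_\lambda(\rho(\lambda))&\text{if }r\le\rho(\lambda),\\
Z_\lambda(r)&\text{if }\rho(\lambda)\le r\le r_0,\\
0&\text{if }r\ge r_0.
\end{cases}
\]

\begin{lemma}\label{Lstep}
Let $c_0:=2^{-N-3}$. The following holds for all sufficiently large $\lambda$ with
$\rho:=\rho(\lambda)>0$. Let $\e(t)>0$ be a Lipschitz function on $[t',t'']$ such that
\[
\e'\le c_0\lambda\e,\qquad\e Z_\lambda(\rho)\le\rho^4.
\]
Put $\xi:=\e(t)\hat Z_\lambda(r)$ and $\zeta:=\xi+4N\rho^{-2}\xi^2$. Then the
function $v$ in \eqref{vdef} is bounded, and
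\begin{equation}\label{super}
v(t)\ge S(t-t')v(t')+\int_{t'}^tS(t-s)f(v(s))\di s\quad\text{for }t'<t\le t''.
\end{equation}
\end{lemma}

\begin{proof}
Let $M:=4N\rho^{-2}$ and $\sigma:=1+2M\xi$. We have $\xi\le\rho^4$, and
$\rho^2\le2N/\lambda$ by Lemma~\ref{Lrho}. Hence for large $\lambda$ we have
$1\le\sigma\le2$, $\xi\le\zeta\le2\xi$ and $y<R$. Also $y$ is bounded away from
zero, so $v$ is bounded. Since $\zeta_t\le c_0\lambda\sigma\xi$, we wish to show that
\begin{equation}\label{Rlow}
\mathcal R[\zeta]\ge c_0\lambda\sigma\xi\quad\text{for }r\ne\rho,r_0.
\end{equation}
For $r>r_0$ both sides vanish.

If $r<\rho$, then $y\le2\rho$. By \eqref{hcomp} and Lemma~\ref{Lrho}(ii),
$h(y)\ge2^{-N-2}h(\rho)\ge c_0\lambda$. Thus
$\mathcal R[\zeta]=2h(y)\zeta\ge c_0\lambda\sigma\xi$.

Let $\rho<r<r_0$. We have $\zeta=\sigma\xi-M\xi^2$, $\zeta_r=\sigma\xi_r$ and
$\Delta\zeta=\sigma\Delta\xi+2M\xi_r^2$. Therefore \eqref{Zeq} gives
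\[
\mathcal R[\zeta]=\lambda\sigma\xi+2\sigma\big(h(y)-h(r)\big)(\xi-r\xi_r)
+\big(2M-\sigma^2h(y)\big)\xi_r^2-2Mh(y)\xi^2.
\]
Here $\xi_r\le0$ and $h(y)\le N\rho^{-2}$, while by \eqref{hcomp}
\[
h(y)\ge\Big(1+\frac{2\zeta}{r^2}\Big)^{-(N+2)/2}h(r)\ge h(r)-C\frac{\xi}{r^4}.
\]
Using Young's inequality and $\xi\le\rho^4$, we obtain
\[
\mathcal R[\zeta]\ge\lambda\sigma\xi-C\frac{\xi^2}{\rho^4}
-C\frac{\xi|\xi_r|}{\rho^3}+\frac{4N}{\rho^2}\xi_r^2
\ge\lambda\sigma\xi-C'\xi,
\]
where $C$ and $C'$ depend only on $N$. This proves \eqref{Rlow} for large $\lambda$.

The function $v$ is locally Lipschitz and is smooth in $x$ near the origin. Its
derivative $v_r$ is continuous across $r=\rho$. Across $r=r_0$ it jumps downward,
because $\zeta_r$ jumps upward. Hence \eqref{key} and \eqref{Rlow} show that
$v_t-\Delta v\ge f(v)$ in the sense of distributions. Since $v\ge0$ and $f(v)$ are
bounded and continuous, \eqref{super} follows from the maximum principle for the
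linear heat equation.
\end{proof}

\begin{lemma}\label{Lchain}
If \eqref{O} holds, then problem~\eqref{P} with $u_0=u^*$ has a supersolution in
$\Omega\times[0,\infty)$ which is bounded on $\Omega\times[\tau,\infty)$ for every
$\tau>0$.
\end{lemma}

\begin{proof}
Fix a large integer $k_0$. For $k\ge k_0$ let
\[
\lambda_k:=4^k,\qquad\rho_k:=\rho(\lambda_k)>0,\qquad
\e_k:=\frac{\rho_k^4}{Z_{\lambda_k}(\rho_k)},\qquad
\tau_k:=\frac{1}{c_0\lambda_k}\log\frac{\e_k}{\e_{k+1}}.
\]
By Lemma~\ref{Lrho} and its proof, $\rho_k$ decreases to $0$,
$\hat Z_{\lambda_k}\le\hat Z_{\lambda_{k+1}}$ and $\e_{k+1}<\e_k$. By \eqref{E1}
and $g(\rho_k)\ge g(r_0)$ we have $\log(1/\e_k)\le C(2^k+\log(1/\rho_k))$. Hence
\[
0<\tau_k\le C4^{-k}\Big(2^k+\log\frac1{\rho_{k+1}}\Big).
\]
By \eqref{Osum}, the numbers $t_k:=\sum_{j\ge k}\tau_j$ are finite and decrease to $0$.

Let $v_k$ be the function of Lemma~\ref{Lstep} on $[t_{k+1},t_k]$ with
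$\lambda=\lambda_k$ and $\e(t)=\e_ke^{c_0\lambda_k(t-t_k)}$. We continue $v_{k_0}$
to $t\ge t_{k_0}$ by taking $\e(t)=\e_{k_0}$ there. At the time $t_{k+1}$, both
$v_k$ and $v_{k+1}$ have $\e=\e_{k+1}$. The function $\zeta$ belonging to $v_k$ is
then the smaller one, so that
\[
v_k(t_{k+1})\ge v_{k+1}(t_{k+1}).
\]
Define $v:=v_k$ on $[t_{k+1},t_k)$ and $v:=v_{k_0}$ on $[t_{k_0},\infty)$. This
function is bounded for $t\ge\tau>0$. Applying \eqref{super} on successive
intervals, we get
\[
v(t)\ge S(t-t_k)v(t_k)+\int_{t_k}^tS(t-s)f(v(s))\di s\quad\text{for }t>t_k.
\]
Since $\zeta\le2\rho_k^4$ on $[t_{k+1},t_k)$, we have $v(x,t_k)\to u^*(x)$ for
$x\ne0$. We let $k\to\infty$ and conclude by Fatou's lemma.
\end{proof}

\section{Nonuniqueness}
The next lemma does not use \eqref{O}.

\begin{lemma}\label{Lmin}
Problem~\eqref{P} with $u_0=u^*$ has a solution $\uu$ in $\Omega\times[0,\infty)$
such that
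\begin{equation}\label{sand}
S(t)u^*\le\uu(t)\le u^*.
\end{equation}
It lies below every supersolution with initial data $u_0\ge u^*$, and it is
classical for $x\ne0$, $t>0$. Both $\uu(t)$ and $u^*-\uu(t)$ are radial and
nonincreasing in $r$.
\end{lemma}

\begin{proof}
Let $u_1:=0$ and $u_{n+1}(t):=S(t)u^*+\int_0^tS(t-s)f(u_n(s))\di s$. By induction
the sequence is nondecreasing and lies below every supersolution with
$u_0\ge u^*$. By Lemma~\ref{Lstat} it lies below $u^*$. Its limit $\uu$ is a
solution by monotone convergence. By parabolic regularity, $\uu$ is classical
wherever it is locally bounded.

Recall that $S(t)$ preserves the class of nonnegative radial nonincreasing
functions. If $u_n$ and $u^*-u_n$ belong to this class, then by (H1) so do
$f(u_n)$ and
\[
f(u^*)-f(u_n)=(u^*-u_n)\int_0^1f'\big((1-\theta)u_n+\theta u^*\big)\di\theta.
\]
By Lemma~\ref{Lstat}, the same is then true of $u_{n+1}$ and $u^*-u_{n+1}$. We
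conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{T1}(i)}]
By Lemmas~\ref{Lchain} and \ref{Lmin}, $\uu$ is bounded for $t\ge\tau>0$. Hence it
is classical for $t>0$, and it is positive by \eqref{sand}. For $\tau\ge0$, the
function equal to $u^*$ for $t\le\tau$ and to $\uu(t-\tau)$ for $t>\tau$ is again a
solution, by Lemma~\ref{Lstat} and the semigroup property. These solutions are
pairwise distinct.

If $u^*\in L^\gamma(B_{r_0})$, then $u^*$ is the sum of
$(u^*-u^*(r_0))_+\in L^\gamma(\Omega)$ and a bounded uniformly continuous function
vanishing on $\partial\Omega$. Thus $\|S(t)u^*-u^*\|_{L^\gamma_{ul}}\to0$, and
\eqref{conv} follows from \eqref{sand}. Finally, assume (H2) and let $1<p<p_f$. By
\eqref{qf} and Lemma~\ref{Lg}, $(u^*)^{p-1}\le V\le N(N+2)r^{-2}$ for small $r$.
Hence $u^*\in L^\gamma(B_{r_0})$ for $\gamma<N(p_f-1)/2$.
\end{proof}

\section{Uniqueness}
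We first exclude solutions below $u^*$.

\begin{lemma}\label{Lbelow}
If \eqref{O} fails, then $\uu\equiv u^*$.
\end{lemma}

\begin{proof}
Let $w:=u^*-\uu$. By convexity and Lemma~\ref{Lmin},
\begin{equation}\label{w}
w\ge0,\qquad w_t\le\Delta w+Vw,\qquad0\le-w_r\le rg\qquad\text{for }r>0,\ t>0,
\end{equation}
and $w(t)\to0$ locally uniformly in $\Omega\setminus\{0\}$ as $t\to0$.

The numbers $L_k:=\min\{\log(1/\rho(4^k)),4^k\}$ are nondecreasing, and
$\sum4^{-k}L_k=\infty$. The series still diverges if we keep only the large indices
$k_1<k_2<\cdots$ for which $L_k\ge3^k$. Put
\[
\lambda_i:=4^{k_i},\qquad\ell_i:=L_{k_i},\qquad\rho_i:=e^{-\ell_i},\qquad
\delta_i:=\rho_i^{1/2},\qquad\phi_i:=\phi_{\lambda_i}.
\]
Then $\rho(\lambda_i)\le\rho_i<r_0$, $\rho_i>0$ and $\sum\ell_i/\lambda_i=\infty$.
Define
\[
I_i(t):=\int_{\rho_i}^{r_0}w(r,t)\phi_i(r)r^{N-1}\di r.
\]
We have $I_i(0+)=0$, and $I_i\le I_{i+1}$ by Lemma~\ref{Lrho}. Since $w$ is
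nonincreasing in $r$, we also have $w(r_0,t)\le CI_1(t)\le CI_i(t)$ with $C$
independent of $i$. We integrate by parts and use \eqref{w},
$\phi_i'(\rho_i)\le0$ and \eqref{E2}:
\begin{align*}
I_i'&\le\lambda_iI_i+\big[r^{N-1}(w_r\phi_i-w\phi_i')\big]_{\rho_i}^{r_0}\\
&\le\lambda_iI_i+w(r_0,t)+\rho_i^Ng(\rho_i)\phi_i(\rho_i)
\le(\lambda_i+C)I_i+C\lambda_i^{N/2}e^{\sqrt{\lambda_i}}\rho_i.
\end{align*}
Since $\ell_i\ge3^{k_i}$ and $\sqrt{\lambda_i}=2^{k_i}$, there is $i_0$ such that
\[
I_i'\le2\lambda_iI_i+\delta_i\le3\lambda_i\max\{I_i,\delta_i\}\quad\text{for }i>i_0.
\]
Let $\tau_i:=(\ell_i-\ell_{i-1})/(6\lambda_i)\ge0$, so that
$\delta_ie^{3\lambda_i\tau_i}=\delta_{i-1}$. For $i>i_0$ and $t\ge0$ we obtain
\begin{equation}\label{imp}
I_i\le\delta_i\ \text{on }[0,t]\quad\Longrightarrow\quad
I_{i-1}\le I_i\le\delta_{i-1}\ \text{on }[0,t+\tau_i].
\end{equation}
Let $n>j\ge i_0$. Starting from $I_n(0)=0$ and applying \eqref{imp} for
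$i=n,\dots,j+1$, we find that $I_j\le\delta_j$ up to the time
\[
\sum_{i=j+1}^n\tau_i\ge\frac18\sum_{i=j+1}^n\frac{\ell_i}{\lambda_i}
-\frac{\ell_j}{6\lambda_{j+1}},
\]
where we used $\lambda_{i+1}\ge4\lambda_i$. The right-hand side tends to $\infty$
with $n$. Hence $I_i\le I_j\le\delta_j$ on $[0,\infty)$ for all $i\le j$. Letting
$j\to\infty$ gives $I_i\equiv0$ for every $i$. Thus $w=0$ for $0<r<r_0$, and
$w\equiv0$ by monotonicity in $r$.
\end{proof}

It remains to exclude solutions above $u^*$. The last step below follows the idea
of instantaneous blow-up for singular potentials \cite{BG,CM}, which was applied
to $f=e^u$ in \cite{PV}.

\begin{proof}[Proof of Theorem~{\rm\ref{T1}(ii)}]
\emph{Step 1.} Let $\psi:=-u^{*\prime}=rg$. We claim that
\begin{equation}\label{two}
\int_0^{r_0}\frac{\di r}{r^{N-1}\psi^2}=\infty,\qquad
\sigma_j^2V(\sigma_j)>\frac12\ \text{ for some sequence }\sigma_j\to0.
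\end{equation}
Since $N/4>q_{JL}$ and \eqref{O} fails, Proposition~\ref{Psuff}(a) provides
$s_j\to0$ with $g(s_j)\le s_j^{-N/2}$. As $g$ is nonincreasing, the integral over
$(s_j,2s_j)$ is at least $2^{-N-1}$. This proves the first claim.

Suppose that $r^2V\le1/2$ on some interval $(0,r_*]$. By \eqref{geq}, we have
$rb'\le-1/4$ there whenever $1\le b\le N-1/2$. If $b\le1$ on $(0,r_*]$, then $\psi$
is nondecreasing and $u^*$ is bounded, which is false. So $b>1$ somewhere in
$(0,r_*]$, and it follows that $b\ge N-1/2$ near $0$. Then $g\ge cr^{1/2-N}$ near
$0$, contrary to $g(s_j)\le s_j^{-N/2}$. This proves \eqref{two}.

\emph{Step 2.} Let $u$ be a solution in $\Omega\times[0,T)$ with $u_0\ge u^*$. By
Lemmas~\ref{Lmin} and \ref{Lbelow}, $u\ge u^*$ a.e. Let $H:=f(u)-f(u^*)\ge0$, and
define at every point
\[
w(t):=S(t)(u_0-u^*)+\int_0^tS(t-s)H(s)\di s\in[0,\infty].
\]
Then $w=u-u^*$ and $H\ge Vw$ a.e., and
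\begin{equation}\label{wsemi}
w(t)=S(t-t')w(t')+\int_{t'}^tS(t-s)H(s)\di s\quad\text{for }0<t'<t<T.
\end{equation}
Both assertions follow if we show that $w\equiv0$. Suppose not. Since the heat
kernel is positive, $w(t_0)>0$ in $\Omega$ for some $t_0\in(0,T)$. Fix
$t_0<t_1<t_2<t_3<T$ with $t_3-t_1<r_0^2$. By \eqref{wsemi} there is $c_1>0$ such that
\begin{equation}\label{wlow}
w\ge c_1+w_1\ \text{ on }B_{r_0}\times[t_1,t_3],\qquad
w_1(t):=\int_{t_1}^tS(t-s)H(s)\di s.
\end{equation}
We show that
\begin{equation}\label{wpsi}
w\ge c\psi\quad\text{for }0<r<r_0,\ t_2\le t\le t_3.
\end{equation}
The function $\psi$ solves $\Delta\psi+V\psi=(N-1)r^{-2}\psi$. By reduction of
order, so does
\[
\psi_\e(r):=\psi(r)\int_\e^r\frac{\di s}{s^{N-1}\psi^2}\bigg/
\int_\e^{r_0}\frac{\di s}{s^{N-1}\psi^2},\qquad\e\le r\le r_0.
\]
We have $0\le\psi_\e\le\psi$, and $\psi_\e\to\psi$ as $\e\to0$ by \eqref{two}.
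Choose $\theta>0$ with $\theta r^{2N-2}\psi\le c_1$ on $(0,r_0]$, and let
$z:=\theta(t-t_1)^{N-1}\psi_\e$ for $t_1\le t\le t_3$. Wherever $z>c_1$ we have
$\e<r<\sqrt{t-t_1}<r_0$, and hence
\[
z_t-\Delta z=\Big(\frac{N-1}{t-t_1}-\frac{N-1}{r^2}+V\Big)z\le Vz.
\]
Extend $\hat z:=(z-c_1)_+$ by zero to $\Omega$. It is Lipschitz and compactly
supported, and it vanishes at $t=t_1$. By Kato's inequality,
$\hat z_t-\Delta\hat z\le V_\e(c_1+\hat z)$ with the bounded potential
$V_\e:=V\chi_{\{\e<r<r_0\}}$. On the other hand, $H\ge V_\e(c_1+w_1)$ by
\eqref{wlow}. Therefore
\[
(\hat z-w_1)_+(t)\le V(\e)\int_{t_1}^tS(t-s)(\hat z-w_1)_+(s)\di s,
\]
and Gronwall's inequality gives $\hat z\le w_1$. Thus $w\ge c_1+\hat z\ge z$.
Letting $\e\to0$, we get \eqref{wpsi}.

\emph{Step 3.} Let $A>1$ be such that the first Dirichlet eigenvalue of $-\Delta$
in $B_A$ is $1/8$. Since $r^{N-1}\psi$ is nondecreasing, \eqref{wpsi} gives
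\[
u^*(r/A)-u^*(r)\le A^{N-1}r\psi(r)\le w/2
\]
for small $r$ and $t_2\le t\le t_3$. By convexity and \eqref{two}, for large $j$
we have
\[
H\ge\frac w2f'\Big(u^*+\frac w2\Big)\ge\frac w2V\Big(\frac rA\Big)\ge2\mu_jw
\quad\text{a.e.\ in }B_{A\sigma_j}\times(t_2,t_3),
\]
where $\mu_j:=1/(8\sigma_j^2)$ is the first eigenvalue in $B_{A\sigma_j}$. Let
$\varphi_j\ge0$ be the corresponding eigenfunction with maximum $1$, extended by
zero. Then $S(t)\varphi_j\ge e^{-\mu_jt}\varphi_j$. By \eqref{wsemi} and
\eqref{wlow}, the function $J(t):=e^{\mu_j(t-t_2)}\int w(t)\varphi_j\di x$ satisfies
\[
J(t)\ge c\sigma_j^N+2\mu_j\int_{t_2}^tJ(s)\di s\quad\text{for }t_2\le t\le t_3,
\]
with $c$ independent of $j$. Iterating this inequality, we obtain
\[
\int_{B_{r_0}}w(t_3)\di x\ge c\sigma_j^Ne^{\mu_j(t_3-t_2)}\to\infty
\quad\text{as }j\to\infty.
\]
By \eqref{wsemi}, $w\equiv\infty$ for $t_3<t<T$. This contradicts Definition~\ref{D1}.
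\end{proof}

\section{Supercritical growth}
In the remaining sections $N>2$, $m:=(N-2)/2$, $s:=\log r$, and a dot denotes
$\di/\di s$. We use the following result of Miyamoto and Naito. It involves only
the values of $f$ for large $u$.

\begin{proposition}[{\cite[Theorem 1.1]{MN}}]\label{PMN}
Assume {\rm(H1)} and {\rm(H2)} with $q_f<q_S$. Then every singular solution satisfies
\[
F(u^*(r))=\frac{r^2}{2N-4q_f}(1+o(1))\quad\text{as }r\to0.
\]
\end{proposition}

Put $K:=2N-4q_f$. By \eqref{qf}, $\di\log f/\di\log F=-f'F\to-q_f$. Hence, in the
situation of Proposition~\ref{PMN}, $f(u^*(r))$ varies regularly at $0$ with index
$-2q_f>-N$. Karamata's theorem and \eqref{gint} give $g/f(u^*)\to1/(N-2q_f)$.
Consequently
\begin{equation}\label{lim}
b(r)\to2q_f,\qquad r^2V(r)\to Kq_f\qquad\text{as }r\to0.
\end{equation}
The next expansion is due to Kumagai \cite[Theorem 1.5]{K}. We include a short proof.

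\begin{lemma}\label{LK}
Under the assumptions of Theorem~{\rm\ref{T2}(iii)},
\[
r^2V(r)=m^2+\frac{4a\sqrt{N-1}+o(1)}{|2s|^\alpha}\quad\text{as }r\to0.
\]
\end{lemma}

\begin{proof}
Write $F(u^*)=K^{-1}r^2e^{X(s)}$. As $s\to-\infty$ we have $X\to0$ and
$2+\dot X=Ke^{-X}/(N-b)\to2$. The identity
$\Delta F(u^*)=1+f'(u^*)|\nabla F(u^*)|^2$ becomes
\[
\ddot X+(N-2)(2+\dot X)+\big(1-f'(u^*)F(u^*)\big)(2+\dot X)^2=Ke^{-X}.
\]
Let $d:=1+\sqrt{N-1}$, so that $K=d^2$. By \eqref{JL},
\[
\ddot X+2d\dot X+d^2X=(4a+o(1))|2s|^{-\alpha}+O(X^2+\dot X^2)=:E(s).
\]
Since $X$ is bounded near $-\infty$, we have
$X(s)=\int_0^\infty\tau e^{-d\tau}E(s-\tau)\di\tau$. Taking suprema over
$(-\infty,s]$ in this formula and in the one for $\dot X$, and absorbing the
quadratic terms, we get $|X|+|\dot X|=O(|s|^{-\alpha})$. Dominated convergence then
gives $KX=(4a+o(1))|2s|^{-\alpha}$. We insert this in
$r^2V=Ke^{-X}f'(u^*)F(u^*)$ and use $Kq_{JL}=m^2$ and $K-4q_{JL}=4\sqrt{N-1}$.
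\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{T2}} for $q_f<q_S$]
(i) Take $q_{JL}<q<q_f$. Then $f(u)\ge F(u)^{-q}$ for large $u$. Since
$F(u^*)=O(r^2)$, we have $g\ge f(u^*)/N\ge cr^{-2q}$ near $0$, and
Proposition~\ref{Psuff}(a) applies.

Next we treat (ii), and (iii) with $a<a_*$. The function $q(2N-4q)$ increases for
$q\le q_{JL}$ and equals $m^2$ at $q_{JL}$. Also $2q_{JL}<m$. Hence, by
\eqref{lim} and Lemma~\ref{LK}, we can choose $r_0$ so small that
\[
r^2V\le m^2+\frac1{4s^2}\quad\text{and}\quad b<m\quad\text{on }(0,r_0].
\]
Then $\Phi:=r^{-m}|\log r|^{1/2}$ satisfies $\Delta\Phi+V\Phi\le0$ and
$(\Phi/g)'<0$. The Wronskian $r^{N-1}(\phi_\lambda'\Phi-\phi_\lambda\Phi')$ is
negative at $r_0$ and is nondecreasing where $\phi_\lambda\ge0$. Thus
$\phi_\lambda/\Phi$ is positive and decreasing on all of $(0,r_0)$. It follows that
$Z_\lambda'<0$ there. So $\rho(\lambda)=0$, and \eqref{O} fails.

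Finally, let $a>a_*$ in (iii). The function $Y:=r^m\phi_\lambda$ solves
\[
\ddot Y+(r^2V-m^2-\lambda r^2)Y=0.
\]
For $r\le1/\lambda$ we have $\lambda r^2\le e^s$. By Lemma~\ref{LK} there is
$\nu>0$ such that, for all large $\lambda$, the coefficient of $Y$ is at least
$(1/4+\nu^2)s^{-2}$ for $s\le-\log\lambda$. By Sturm comparison with the functions
$|s|^{1/2}\sin(\nu\log|s|+\theta)$, the function $Y$ has a zero with
$\log\lambda\le|s|\le e^{\pi/\nu}\log\lambda$. Hence
$\log(1/\rho(\lambda))\le e^{\pi/\nu}\log\lambda$, and \eqref{O} holds.
\end{proof}

\section{Critical and subcritical growth}
Let $p:=p_S$, and write $u^*=r^{-m}W(s)$.

\begin{lemma}\label{LQ}
Assume {\rm(H1)} and $Q(u)\le0$ for large $u$. Then every singular solution
satisfies $\liminf_{r\to0}r^mu^*(r)>0$, and \eqref{O} holds.
\end{lemma}

\begin{proof}
Let $F_0(u):=\int_0^uf$. The assumption implies $F_0(u)\le Cu^{p+1}$ and
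$f(u)\le Cu^p$ for large $u$. The Pohozaev function
\[
P:=\tfrac12\dot W^2-\tfrac12m^2W^2+r^NF_0(u^*)
\]
satisfies $\dot P=-mr^NQ(u^*)\ge0$ near $s=-\infty$. Suppose that
$\liminf_{s\to-\infty}W=0$. Since $P\ge-m^2W^2/2$, monotonicity gives $P\ge0$ near
$-\infty$, and thus
\[
\dot W^2\ge W^2(m^2-CW^{p-1}).
\]
So $W$ has no small critical values near $-\infty$. It follows that $W\to0$ and
$\dot W\ge(m-o(1))W$ as $s\to-\infty$. Hence $u^*=O(r^{-1/p})$ and
$f(u^*)=O(r^{-1})$. By \eqref{gint}, $u^{*\prime}$ is bounded near $0$, which is
absurd. Since $m>\max\{0,2q_{JL}-2\}$, Proposition~\ref{Psuff}(b) gives \eqref{O}.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{T2}} for $q_f>q_S$ and of Theorem~{\rm\ref{T3}(i)}]
If $q_f>q_S$, then $uf(u)/F_0(u)\to p_f+1<p_S+1$ by \eqref{qf}, so $Q(u)\le0$ for
large $u$. Lemma~\ref{LQ} covers this case and the second case of
Theorem~\ref{T3}(i). If $q_f=q_S$ and $F(u^*)=O(r^2)$, then the proof of (i) in
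Section~7 applies without change.
\end{proof}

For the counterexample we glue periodic solutions of the critical equation. A
gluing of this kind was used by Leung \cite{L} for the scalar curvature equation.

\begin{proof}[Proof of Theorem~{\rm\ref{T3}(ii)}]
For $f=u^p$ the stationary equation is $\ddot W-m^2W+W^p=0$. It has the homoclinic
solution $W_\infty=c_N(\cosh s)^{-m}$. The orbits inside the homoclinic loop give,
for each large $T$, a positive $T$-periodic solution $W_T$ with a maximum at $0$.
These solutions satisfy $|\dot W_T|<mW_T$, because their energy is negative, and
$W_T\to W_\infty$ in $C^\infty_{loc}(\R)$ as $T\to\infty$.

Fix a smooth function $0\le\chi\le1$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$
on $[1,\infty)$. Let $T_0$ be large and $T_{k+1}\ge T_k+1$. Put $s_0:=0$,
$s_{k+1}:=s_k-T_{k+1}$ and $R_k:=e^{s_k}$. Define $W:=W_{T_0}$ on $[1,\infty)$ and
\[
W(s_k+s):=\chi(s)W_{T_k}(s)+(1-\chi(s))W_{T_{k+1}}(s)
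\quad\text{for }1-T_{k+1}\le s\le1,\ k\ge0.
\]
By periodicity, $W$ is a smooth positive function on $\R$. The function
$u^*:=r^{-m}W(\log r)$ satisfies
\[
-\Delta u^*=(1+\eta(s))(u^*)^p,\qquad\eta:=\frac{m^2W-\ddot W}{W^p}-1.
\]
The error $\eta$ vanishes outside the intervals $[s_k,s_k+1]$. The distance from
$W(s_k+\cdot)$ to $W_\infty$ in $C^4[0,1]$ tends to $0$ as $k\to\infty$, and it is
uniformly small if $T_0$ is large. Hence the same is true of
$\|\eta\|_{C^2[s_k,s_k+1]}$. Moreover, $\di\log u^*/\di s=-m+\dot W/W$ is negative
everywhere. On the intervals $[s_k,s_k+1]$ it is uniformly bounded away from zero
and has a uniformly bounded derivative.

Thus $u^*$ decreases from $\infty$ to $0$, and $f(u^*(r)):=-\Delta u^*(r)$ defines
a function
\[
f(u)=u^p\big(1+\tilde\eta(\log u)\big).
\]
Here $\tilde\eta$ is smooth, vanishes near $-\infty$, is small in $C^2(\R)$, and
tends to $0$ at $+\infty$ together with its first two derivatives. If $T_0$ is
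large enough, then \eqref{A} and (H2) hold with $q_f=q_S$, whatever the remaining
$T_k$ are. Since $r^{N-1}u^{*\prime}=O(r^m)$, the function $u^*$ is a singular
solution on $\RN$.

We now choose $T_1,T_2,\dots$ inductively. Suppose that $T_0,\dots,T_k$, and hence
$R_k$, are fixed. As $T_{k+1}\to\infty$, the function $u^*$ converges in
$C^2_{loc}(0,R_k]$ to a multiple of $(R_k^2+r^2)^{-m}$, independently of the later
choices. For this limit $h=N/(R_k^2+r^2)$. We can therefore take $T_{k+1}$ so large
that
\[
h(r)\le2NR_k^{-2}\quad\text{for }\exp(-R_k^{-2})\le r\le R_k.
\]
The same bound holds for $r\ge R_k$, because $b\le N$. By Lemma~\ref{Lrho}(ii),
$\rho(\lambda)\le\exp(-R_k^{-2})$ for $\lambda>4NR_k^{-2}$. Hence
\[
\int_{4NR_k^{-2}}^\infty\log\frac1{\rho(\lambda)}\,\frac{\di\lambda}{\lambda^2}
\ge\frac1{4N}\quad\text{for every }k.
\]
Since $R_k\to0$, condition \eqref{O} fails, and uniqueness holds by Theorem~\ref{T1}.

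Finally, let $U:=r^{-m}W_\infty(\log r)$. Since
$\int|\nabla U|^2=\int U^{p+1}<\infty$ and $p>1$, a cut-off of $U$ gives
$\varphi\in C_c^\infty(\RN\setminus\{0\})$ with
$\int(|\nabla\varphi|^2-pU^{p-1}\varphi^2)\di x<0$. We have
$R_k^2V(R_k\,\cdot)\to pU^{p-1}$ uniformly on the support of $\varphi$. So the
Rayleigh quotient of $-\Delta-V$ at $\varphi(\cdot/R_k)$ is at most $-cR_k^{-2}$
for large $k$, and it tends to $-\infty$.
\end{proof}

\end{document}
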